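\documentclass[1p]{elsarticle}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}

\newproof{pf}{Proof}

\begin{document}
\title{The distant set distinguishing index of every regular graph\\ of large degree, up to an additive constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A proper edge colouring is \emph{$r$-distant set distinguishing} if distinct vertices at distance at most $r$
always meet different sets of colours. The least number of colours in such a colouring of $G$ is denoted by $\chi'_{a,r}(G)$.
These sets colour the $r$th power $G^r$ properly, so if $G$ is $\Delta$-regular, then $\chi'_{a,r}(G)\geq k$,
where $k$ is the least integer with $\binom{k}{\Delta}\geq\chi(G^r)$.
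We prove that $\chi'_{a,r}(G)\leq k+6$ for every fixed $r$ and every such graph of large degree.
Hence $\chi'_{a,r}(G)=\Delta+\log_\Delta\chi(G^r)+O(1)$, with an absolute constant in the error term.
This establishes, for these graphs, a corrected form of a disproved conjecture of Zhang, Li, Chen, Cheng and Yao.
We also determine $\chi'_{a,r}(G)-\Delta$ asymptotically when $r$ grows with $\Delta$, up to $r=\Delta^{1-\varepsilon}$,
and we extend the upper bound, with a larger absolute constant, to all graphs of minimum degree at least $\ln^2\Delta$.
The main tool allows us to prescribe almost all the colours missing at every vertex while creating almost no other missing colours.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph without isolated edges, with maximum degree $\Delta$ and minimum degree $\delta$.
Given a proper edge colouring of $G$, the \emph{palette} $S(v)$ of a vertex $v$ is the set of colours of the edges at $v$.
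The other colours are \emph{missing} at $v$.
Two vertices are \emph{$r$-neighbours} if their distance lies between $1$ and $r$.
The \emph{$r$-distant set distinguishing index} $\chi'_{a,r}(G)$ is the least number of colours
in a proper edge colouring under which $r$-neighbours always have different palettes.

The case $r=1$ goes back to Zhang, Liu and Wang~\cite{ZLW}, who conjectured that $\chi'_{a,1}(G)\leq\Delta+2$
for all connected graphs other than $K_2$ and $C_5$.
Balister, Gy\H{o}ri, Lehel and Schelp~\cite{BGLS} proved the bound $\Delta+O(\log\chi(G))$.
For large $\Delta$, Hatami~\cite{Hatami} obtained $\Delta+300$, and Joret and Lochet~\cite{JL} obtained $\Delta+19$.
Larger distances were introduced in~\cite{ABN,ZhangDistant}, and have been studied in two directions.

The first concerns bounds in terms of $\Delta$ and $r$ alone. Here Przyby{\l}o~\cite{Przybylo} posed the following conjecture.
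\begin{conjecture}[\cite{Przybylo}]\label{ConjP}
For every $r$, the difference $\chi'_{a,r}(G)-\Delta(G)$ is bounded over all graphs without isolated edges
whose minimum degree exceeds a constant depending on $r$.
\end{conjecture}
He proved that $\chi'_{a,r}(G)\leq(1+o(1))\Delta$ if $\delta\geq r+2$, and that
$\chi'_{a,r}(G)\leq\Delta+\varepsilon^{-2}(7r+200)+r+6$ if $\delta\geq\varepsilon\Delta$ and $\Delta$ is large.
For regular graphs the latter bound equals $\Delta+8r+206$.

The second direction is more demanding, as it asks for the value of the index of each individual graph.
If $G$ has $N$ vertices of degree $d$ which are pairwise $r$-neighbours, then the number $k$ of colours must satisfy $\binom{k}{d}\geq N$.
Zhang, Li, Chen, Cheng and Yao~\cite{ZhangDistant} conjectured that, apart from small exceptions,
one colour more than this condition requires is always enough.
This is a version for bounded distances of the conjecture of Burris and Schelp~\cite{BS}.
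It was disproved by Kemnitz and Marangio~\cite{KM}, and Mockov\v{c}iakov\'a and Sot\'ak~\cite{MS} showed that the gap can be arbitrarily large.

We show that the idea behind this conjecture is nevertheless right for regular graphs of large degree.
One only has to replace the number of pairwise $r$-neighbours by the \emph{distant chromatic number} $\chi(G^r)$,
where $G^r$ is the graph on $V$ in which $r$-neighbours are adjacent (see~\cite{KK} for a survey).
The resulting lower bound is then within $6$ of the truth for every such graph, see Theorem~\ref{MainTh}.
As far as we know, no earlier result determines the index of all these graphs up to an error independent of $r$.

In the arguments of~\cite{Hatami,JL,Przybylo} the palettes are perturbed at random, and the price depends on
the \emph{number} of vertices from which a given vertex has to be distinguished. This number can be far larger than $\chi(G^r)$.
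We instead write the class of each vertex, in an arbitrary given partition, into its set of missing colours.
The difficulty is that removing a colour from a vertex also removes it from a neighbour,
which then has a missing colour that it did not choose.
We match such neighbours with one another, using edges of a reserved subgraph,
and Tutte's Theorem shows that this can be done with very few failures at \emph{every} vertex.
Completing matchings with reserved edges is a familiar device in the study of $1$-factorisations, see e.g.~\cite{FJ,PR}.

\section{Lower Bound and Main Results}

For positive integers $\Delta$ and $N$, let $\tau(\Delta,N)$ be the least integer $t\geq0$ such that $\binom{\Delta+t}{t}\geq N$.

\begin{observation}\label{LowerObs}
If $G$ is $\Delta$-regular and $\Delta\geq2$, then $\chi'_{a,r}(G)\geq\Delta+\tau(\Delta,\chi(G^r))$.
\end{observation}
\begin{pf}
With $\Delta+t$ colours there are $\binom{\Delta+t}{t}$ possible palettes, and the map $v\mapsto S(v)$ must be a proper colouring of $G^r$.
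$\blacksquare$
\end{pf}

\begin{theorem}\label{MainTh}
For every positive integer $r$ there is $\Delta_0$ such that every $\Delta$-regular graph $G$ with $\Delta\geq\Delta_0$ satisfies
$$\Delta+\tau(\Delta,\chi(G^r))\ \leq\ \chi'_{a,r}(G)\ \leq\ \Delta+\tau(\Delta,\chi(G^r))+6 .$$
\end{theorem}

A vertex has at most $\Delta^r$ $r$-neighbours, so $\chi(G^r)\leq\Delta^r+1$. Moreover,
$$\frac{\Delta^t}{t!}\leq\binom{\Delta+t}{t}\leq(\Delta+1)^t .$$
Hence, for fixed $r$ and large $\Delta$, the number $\tau(\Delta,\chi(G^r))$ is at most $r+1$
and differs from $\log_\Delta\chi(G^r)$ by at most $2$.

Distances play no part in the proof of Theorem~\ref{MainTh}.
We say that an edge colouring \emph{separates} a partition of a set of vertices if vertices from different classes have different palettes.

\begin{theorem}\label{PartitionTh}
There is an absolute constant $\Delta_0$ with the following property.
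Let $G$ be $\Delta$-regular with $\Delta\geq\Delta_0$, and let $t$ be an integer with $1\leq t\leq\Delta/\ln^{60}\Delta$.
Then every partition of $V(G)$ into at most $\binom{\Delta+t}{t}$ classes is separated by a proper edge colouring with at most
$$\Delta+t+5+\left\lceil\frac{10\,t\ln\ln\Delta}{\ln(\Delta/t)}\right\rceil$$
colours.
\end{theorem}

To deduce Theorem~\ref{MainTh}, take the classes of an optimal colouring of $G^r$ and $t=\tau(\Delta,\chi(G^r))\leq r+1$.
The last term above then equals $1$ for large $\Delta$. We may also let $r$ grow.

\begin{corollary}\label{GrowingCor}
Fix $\varepsilon\in(0,1)$. As $\Delta\to\infty$, uniformly over all $\Delta$-regular graphs $G$ and all $r\leq\Delta^{1-\varepsilon}$,
$$\chi'_{a,r}(G)=\Delta+(1+o(1))\,\tau(\Delta,\chi(G^r))+O(1).$$
\end{corollary}
\begin{pf}
For large $\Delta$, the integer $t_0=\lceil 2r/\varepsilon\rceil$ is at most $\Delta^{1-\varepsilon/2}$.
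Thus $\binom{\Delta+t_0}{t_0}>(\Delta/t_0)^{t_0}\geq\Delta^r$, and so $\tau(\Delta,\chi(G^r))\leq t_0\leq\Delta^{1-\varepsilon/2}$.
Now apply Observation~\ref{LowerObs} and Theorem~\ref{PartitionTh}.
$\blacksquare$
\end{pf}

Finally, the upper bound does not need regularity, and only vertices of nearly maximum degree contribute to it.

\begin{theorem}\label{IrregularTh}
For every positive integer $r$ there is $\Delta_0$ with the following property.
Let $G$ have maximum degree $\Delta\geq\Delta_0$ and minimum degree at least $\ln^2\Delta$,
and let $U$ be the set of its vertices of degree at least $\Delta-\ln^2\Delta$. Then
$$\chi'_{a,r}(G)\leq\Delta+\tau\bigl(\Delta,\chi(G^r[U])\bigr)+50 .$$
\end{theorem}

If all vertices of $U$ have degree $\Delta$, then the argument of Observation~\ref{LowerObs} shows that this bound, too, is within $50$ of the truth.

\section{Auxiliary Results}

We shall use two standard probabilistic tools, see e.g.~\cite{AS,MR}.
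\begin{theorem}[\textbf{The Local Lemma}]
Consider finitely many events, each of probability at most $p$ and each mutually independent of all the others except at most $D$.
If $ep(D+1)\leq1$, then with positive probability none of them occurs.
\end{theorem}
\begin{theorem}[\textbf{Chernoff Bound}]
If $X$ is a sum of independent $\{0,1\}$-valued random variables, $\mathbf{E}(X)=\mu>0$ and $0\leq x\leq\mu$, then
$\mathbf{Pr}(|X-\mu|>x)\leq 2e^{-x^2/(3\mu)}$.
\end{theorem}
We shall also use Vizing's Theorem, that a loopless multigraph with maximum degree $D$ and maximum multiplicity $\mu$
has a proper edge colouring with $D+\mu$ colours, and Tutte's Theorem, that a graph has a perfect matching
if and only if the deletion of any set $S$ of vertices leaves at most $|S|$ odd components.

The following lemma controls the failures at each vertex. We apply it also to groups of bounded size,
for which the Local Lemma would be of no help.

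\begin{lemma}\label{MatchingLemma}
Let $D,m,z$ be positive integers and let $\gamma>0$, with $z\geq\gamma m$.
Let $\Gamma$ be a simple graph in which $1\leq D-d_\Gamma(x)\leq\gamma D$ for every vertex $x$.
If $V(\Gamma)$ is partitioned into groups of size at most $m$,
then $\Gamma$ has a matching which leaves at most $z$ vertices of each group uncovered.
\end{lemma}
\begin{pf}
For each group add $z$ new vertices and join each of them to all vertices of that group.
Call the resulting graph $\Gamma^+$, and call the vertices of $\Gamma$ \emph{old}.
It suffices to find a matching of $\Gamma^+$ covering all old vertices.

Give weight $1$ to each edge of $\Gamma$, and weight $(D-d_\Gamma(x))/z$ to each new edge at an old vertex $x$.
The total weight at an old vertex is $D$, and at a new vertex it is at most $m\gamma D/z\leq D$.
If $Q$ is a nonempty set of old vertices, then each of its elements sends weight at most $\min\{|Q|-1,D-1\}$ into $Q$.
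Hence the total weight of the edges leaving $Q$ is at least
$$|Q|\cdot\max\{D-|Q|+1,\,1\}\geq D .$$
It follows that, for every $S\subseteq V(\Gamma^+)$, at most $|S|$ components of $\Gamma^+-S$ consist of old vertices only.

Now add a clique $Z$ on at least $|V(\Gamma^+)|$ further vertices, so that the total number of vertices is even,
and join $Z$ completely to the new vertices. Delete any set $S$ from the graph obtained.
If $Z\subseteq S$, then at most $|V(\Gamma^+)|\leq|S|$ components remain.
Otherwise all remaining vertices which are not old lie in one component.
There are then at most $|S|+1$ odd components, and by parity at most $|S|$.
So Tutte's Theorem yields a perfect matching. Since no old vertex is adjacent to $Z$, its edges within $\Gamma^+$ cover all old vertices.
$\blacksquare$
\end{pf}

A \emph{shift} of a word $w=(w_1,\ldots,w_m)\in\mathbb{Z}_q^m$ is any word $(w_1+s,\ldots,w_m+s)$ with $s\in\mathbb{Z}_q$.
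The next lemma is Gilbert's greedy construction of codes, see e.g.~\cite{MacS}.

\begin{lemma}\label{CodeLemma}
For $1\leq j\leq m$ there is a set of at least $2^{-m}q^{m-j-1}$ words in $\mathbb{Z}_q^m$ such that,
for any two distinct words of this set, every shift of one differs from every shift of the other in more than $j$ positions.
\end{lemma}
\begin{pf}
Choose words one by one. Each chosen word rules out the words which differ from one of its shifts in at most $j$ positions.
There are at most $q\binom{m}{j}q^{j}\leq2^mq^{j+1}$ of these.
$\blacksquare$
\end{pf}

\section{Almost Prescribed Missing Colours}

In this section $\Delta$ is larger than an absolute constant, $m\geq1$ and $q\geq2$ are integers, and
\begin{equation}\label{Parameters}
mq\leq\frac{\Delta}{\ln^5\Delta},\qquad z=\left\lceil\frac{m}{\ln\Delta}\right\rceil,\qquad K=\{1,\ldots,m\}\times\mathbb{Z}_q .
\end{equation}
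The elements of $K$ will serve as colours. A word $w\in\mathbb{Z}_q^m$ is represented by the set $R(w)=\{(i,w_i):1\leq i\leq m\}\subseteq K$.

\begin{lemma}\label{KeyLemma}
Suppose that every vertex $v$ of a $\Delta$-regular graph $G$ is assigned a word $w^v\in\mathbb{Z}_q^m$.
Then there are a proper edge colouring of $G$, from a set of $\Delta+m+2$ colours containing $K$,
and a shift $\widetilde{w}^v$ of each $w^v$, such that for every vertex $v$:
\begin{itemize}
\item[(a)] all but at most $z$ colours of $R(\widetilde{w}^v)$ are missing at $v$;
\item[(b)] at most one colour of $K\smallsetminus R(\widetilde{w}^v)$ is missing at $v$.
\end{itemize}
\end{lemma}

\begin{pf}
Colour the edges of $G$ properly with $\Delta+1$ colours and take two copies of this coloured graph.
Join the two copies of each vertex by an edge, and give it the colour missing at that vertex.
We obtain a simple $(\Delta+1)$-regular graph $H$ whose colour classes are perfect matchings.
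We identify $G$ with the first copy, and give both copies of a vertex the same word.

Choose $mq$ of the colour classes and denote them by $M_c$, $c\in K$.
For $a\in V(H)$, let $a^c$ be the vertex matched with $a$ by $M_c$.
The other classes form a $d$-regular graph $F$, the \emph{reserve}, where $d=\Delta+1-mq\geq\Delta/2$. Put
$$\eta=\frac{1}{5\ln\Delta},\qquad p=\frac1q\left(1-\frac1q\right),\qquad B=m\lceil\ln\Delta\rceil,\qquad D=\frac{pd}{B}.$$
By~(\ref{Parameters}),
\begin{equation}\label{DLarge}
pd\geq D\geq\frac{\Delta}{8mq\ln\Delta}\geq\frac{\ln^4\Delta}{8},\qquad\mbox{so}\qquad \eta^2D\geq\frac{\ln^2\Delta}{200}.
\end{equation}
The construction has three stages.

\medskip\noindent
\underline{\textbf{Stage One}:}\\
For each $v\in V(H)$ independently, let $\widetilde{w}^v$ be a uniformly random shift of $w^v$.
We say that $v$ \emph{requests} the colours in $R(\widetilde{w}^v)$.
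Thus $v$ requests exactly $m$ colours, and it requests any given colour of $K$ with probability $1/q$. For $c\in K$ let
$$A_c=\{a\in V(H):\ a^c\mbox{ requests }c\mbox{ and }a\mbox{ does not}\}.$$
These are the vertices which would lose the colour $c$ without having requested it if we simply uncoloured an edge for every request.

\begin{claim}\label{ClaimShifts}
The shifts can be chosen so that for all $a\in V(H)$ and $c\in K$:
\begin{itemize}
\item[(i)] $\bigl||N_F(a)\cap A_c|-pd\bigr|\leq\eta pd$;
\item[(ii)] $a$ belongs to at most $B$ of the sets $A_{c'}$, $c'\in K$.
\end{itemize}
\end{claim}
\begin{pf}
Every vertex belongs to $A_c$ with probability $p$.
Each edge of $M_c$ has at most one end in $A_c$, and its contribution to $|N_F(a)\cap A_c|$ depends only on the shifts at its two ends.
So $|N_F(a)\cap A_c|$ is a sum of independent $\{0,1\}$-valued variables with mean $pd$.
By the Chernoff Bound and~(\ref{DLarge}), (i) fails with probability at most $2e^{-\eta^2pd/3}\leq\Delta^{-7}$.

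The vertices $a^{c'}$, $c'\in K$, are distinct, so the events that $a^{c'}$ requests $c'$ are independent.
Hence (ii) fails with probability at most
$$\binom{mq}{B}q^{-B}\leq\left(\frac{em}{B}\right)^B\leq\left(\frac{e}{\ln\Delta}\right)^{\ln\Delta}\leq\Delta^{-7}.$$
Both events are determined by the shifts at vertices within distance $2$ of $a$ in $H$.
Each is therefore mutually independent of all but at most $(mq+1)(\Delta+2)^4\leq\Delta^6$ of the others, and the Local Lemma applies.
$\blacksquare$
\end{pf}

\noindent
\underline{\textbf{Stage Two}:}\\
Fix such shifts. We now share the reserve among the colours.
Call a colour $c\in K$ \emph{eligible} for an edge $ab$ of $F$ if $a,b\in A_c$.
By~(ii), each edge has at most $B$ eligible colours.
Independently for each edge of $F$, allot it to at most one of its eligible colours,
so that each of them receives it with probability exactly $1/B$.
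Let $\Gamma_c$ be the graph on $A_c$ formed by the edges allotted to $c$.

\begin{claim}\label{ClaimAllot}
The edges can be allotted so that $|d_{\Gamma_c}(a)-D|\leq2\eta D$ for all $c\in K$ and $a\in A_c$.
\end{claim}
\begin{pf}
The degree $d_{\Gamma_c}(a)$ is binomial with parameters $|N_F(a)\cap A_c|$ and $1/B$.
By~(i), its mean is within $\eta D$ of $D$.
It deviates from this mean by more than $\eta D$ with probability at most $2e^{-\eta^2D/6}\leq\Delta^{-7}$.
This event is determined by the choices for the edges at $a$,
so it is mutually independent of all but at most $mq(\Delta+2)$ other such events.
The Local Lemma applies again.
$\blacksquare$
\end{pf}

\noindent
\underline{\textbf{Stage Three}:}\\
Let $\Gamma$ be the disjoint union of the graphs $\Gamma_c$. Its vertices are the pairs $(a,c)$ with $a\in A_c$.
We say that $(a,c)$ is \emph{owned} by $a^c$.
A vertex of $H$ owns at most one pair for each colour it requests, and no other pairs, so it owns at most $m$ pairs.
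Let $D'=\lfloor(1+2\eta)D\rfloor+1$. By Claim~\ref{ClaimAllot} and since $\eta D\geq1$, every vertex $x$ of $\Gamma$ satisfies
$$1\leq D'-d_\Gamma(x)\leq4\eta D+1\leq5\eta D'=\frac{D'}{\ln\Delta}.$$
Apply Lemma~\ref{MatchingLemma} with $D'$ in place of $D$ and $\gamma=1/\ln\Delta$, grouping the pairs by their owners.
We obtain matchings $N_c$ in $\Gamma_c$, $c\in K$, such that every vertex owns at most $z$ pairs $(a,c)$ with $a\notin V(N_c)$.

For each $c\in K$ we form a set $M'_c$ from $M_c$ as follows:
\begin{itemize}
\item delete every edge both of whose ends request $c$;
\item delete the edge $aa^c$ for every $a\in V(N_c)$;
\item add the edges of $N_c$.
\end{itemize}
Each $a\in V(N_c)$ loses one edge and gains one, and no other vertex gains an edge. So $M'_c$ is a matching.
These matchings are pairwise disjoint, as every edge of $F$ was allotted at most once.
A vertex $v$ is not covered by $M'_c$ exactly when it requests $c$ and either $v^c$ also requests $c$ or $v^c\in V(N_c)$.
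Thus $v$ is uncovered only for colours it requests, and it is uncovered for all but at most $z$ of them.

Give the colour $c$ to the edges of $M'_c$ which lie in $G$.
Each vertex of $G$ is incident with exactly one edge of $H$ outside $G$, so (a) and (b) hold.
In particular, each vertex of $G$ has at least $mq-m-1$ coloured edges.
The uncoloured edges of $G$ thus form a graph of maximum degree at most $\Delta-mq+m+1$.
By Vizing's Theorem we can colour them with $\Delta-mq+m+2$ colours outside $K$.
This does not affect (a) or (b), and the total number of colours is $\Delta+m+2$.
$\blacksquare$
\end{pf}

\begin{corollary}\label{SeparationCor}
Assume~(\ref{Parameters}), and let $h\geq0$ be an integer with $z+h+1\leq m$.
Let $G$ have maximum degree at most $\Delta$, and let some of its vertices, all of degree at least $\Delta-h$,
be partitioned into at most $2^{-m}q^{m-z-h-2}$ classes.
Then this partition is separated by a proper edge colouring of $G$ with $\Delta+m+2$ colours.
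\end{corollary}
\begin{pf}
Take the words given by Lemma~\ref{CodeLemma} for $j=z+h+1$, and assign different words to different classes.
Embed $G$ in a simple $\Delta$-regular graph. Give each vertex of the partition the word of its class, and give the other vertices arbitrary words.
Apply Lemma~\ref{KeyLemma} and restrict the colouring to $G$.
At the vertices of the partition, (a) still holds, and (b) holds with $h+1$ in place of one.

Suppose that $S(u)=S(v)$ for two such vertices.
At least $m-z$ colours of $R(\widetilde{w}^u)$ are missing at $u$, hence at $v$,
and at most $h+1$ of these lie outside $R(\widetilde{w}^v)$.
So $\widetilde{w}^u$ and $\widetilde{w}^v$ differ in at most $z+h+1$ positions.
Therefore $w^u=w^v$, that is, $u$ and $v$ belong to the same class.
$\blacksquare$
\end{pf}

\section{Proof of Theorem~\ref{PartitionTh}}

Put $\ell=\ln\ln\Delta$, $\lambda=\ln(\Delta/t)$ and $\theta=10\ell/\lambda$.
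We may assume that $\ell\geq5$. By the assumption on $t$ we have $60\ell\leq\lambda\leq\ln\Delta$, so $\theta\leq1/6$. Let
$$m=t+\lceil\theta t\rceil+3\leq5t,\qquad q=\left\lfloor\frac{\Delta}{m\ln^5\Delta}\right\rfloor\geq\frac{\Delta}{10t\ln^5\Delta}.$$
Then $q\geq2$, (\ref{Parameters}) holds, and $\ln q\geq\lambda-6\ell$. Furthermore,
$$z\leq\frac{5t}{\ln\Delta}+1\leq\frac{\theta t}{10}+1,\qquad\mbox{so}\qquad m-z-2\geq(1+0.9\,\theta)\,t .$$
Consequently,
\begin{align*}
\ln\left(2^{-m}q^{m-z-2}\right)&\geq t(1+0.9\,\theta)(\lambda-6\ell)-5t\ln2\\
&= t\left(\lambda+3\ell-5.4\,\theta\ell-5\ln2\right)\ \geq\ t(\lambda+2).
\end{align*}
On the other hand,
$$\binom{\Delta+t}{t}\leq\left(\frac{2e\Delta}{t}\right)^t\leq e^{t(\lambda+2)}.$$
Corollary~\ref{SeparationCor} with $h=0$ therefore yields the required colouring,
with $\Delta+m+2=\Delta+t+5+\lceil\theta t\rceil$ colours.
This proves Theorem~\ref{PartitionTh}, and with it Theorem~\ref{MainTh}.
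$\blacksquare$

\section{Proof of Theorem~\ref{IrregularTh}}

Fix $r$, assume that $\Delta$ is sufficiently large, and put $L=\ln^2\Delta$.
The vertices of $U$ will be handled by Corollary~\ref{SeparationCor}.
Every other vertex has many present and many missing colours,
and we shall exploit this by swapping colours along two-coloured paths.
Such swaps were used for distinguishing vertices e.g.\ in~\cite{BKLS}. Here we perform them at random.

\begin{lemma}\label{SwapLemma}
Let $J$ be a graph with maximum degree less than $k$, where $k\leq\Delta$.
Let $\mathcal{P}$ be a set of pairs of vertices whose degrees lie in $[L/3,\,k-L/3]$, with every vertex in at most $\Delta^r$ pairs.
Then $J$ has a proper edge colouring with $k$ colours in which the pairs of $\mathcal{P}$ with equal palettes are pairwise disjoint.
\end{lemma}
\begin{pf}
We may assume that $\mathcal{P}\neq\emptyset$, so that $k$ is large.
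There is an absolute constant $\alpha>0$ and a $4$-regular graph on the set of $k$ colours
in which at least $\alpha\min\{|X|,k-|X|\}$ edges leave every set $X$, see~\cite{Bollobas}.
By Vizing's Theorem its edges can be partitioned into matchings $\pi_1,\ldots,\pi_5$. We call these edges \emph{couples}.
Put $\beta=\alpha/165$ and $\xi=4^{-5}\beta/2$.

Start from any proper edge colouring of $J$ with $k$ colours and perform five rounds.
In round $i$, for each couple $xy\in\pi_i$ and each path component of the subgraph formed by the edges coloured $x$ or $y$,
we interchange $x$ and $y$ on this path independently with probability $1/2$. The colouring stays proper.
A couple of $\pi_i$ is \emph{active} at $v$ if, at the start of round $i$, exactly one of its colours lies in $S(v)$.
Then $v$ is an end of one of the paths of this couple. Only active couples can change $S(v)$.

Let $v$ belong to a pair of $\mathcal{P}$. Whatever swaps are made, in some round at least $\beta L$ couples are active at $v$.
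Indeed, otherwise the palette of $v$ always differs from its initial palette $X$ in fewer than $10\beta L$ colours.
Then fewer than $11\beta L$ couples of each $\pi_i$ leave $X$, and so fewer than $55\beta L=\alpha L/3$ couples leave $X$ in total.
This contradicts the choice of $\alpha$.
Consider the first round with at least $\beta L$ couples active at $v$.
If more than half of the corresponding paths from $v$ have the same other end, we call that end the \emph{mate} of $v$.

Now fix a round and a pair $\{u,v\}\in\mathcal{P}$.
Let $a$ be the number of couples which are active at both $u$ and $v$, with $u$ and $v$ on different paths.
Let $\rho$ be the number of colours of the symmetric difference $S(u)\triangle S(v)$ outside these $a$ couples, and put $\sigma=\rho+2a$.
The round does not change $\rho$: a couple active at just one of $u,v$ always contributes $1$,
and a swap on a path joining $u$ and $v$ affects both ends alike.
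So $|S(u)\triangle S(v)|\leq\sigma$ before the round, and $|S(u)\triangle S(v)|=\rho+2Y$ after it,
where $Y$ is binomial with parameters $a$ and $1/2$.

If $a\geq\xi L/4$, then $\mathbf{Pr}(Y<a/4)\leq2e^{-a/24}\leq\Delta^{-r-2}$.
This event depends on at most $k$ paths. Every path has two ends, so the event is mutually independent of all but at most $2k\Delta^r$ others of its kind.
By the Local Lemma we can perform each round so that $Y\geq a/4$ for all pairs with $a\geq\xi L/4$.
If $a\leq\sigma/4$, then $\rho\geq\sigma/2$ anyway. Hence in every round and for every pair of $\mathcal{P}$,
\begin{equation}\label{Persist}
\sigma\geq\xi L\quad\Longrightarrow\quad|S(u)\triangle S(v)|\geq\sigma/4\ \mbox{ after the round.}
\end{equation}

Suppose that $\{u,v\}\in\mathcal{P}$ and $u$ is not the mate of $v$.
In the first round with at least $\beta L$ couples active at $v$, at least $\beta L/2$ of the corresponding paths do not end at $u$.
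Each of these couples contributes at least $1$ to $\sigma$, so $\sigma\geq\beta L/2=4^5\xi L$.
Applying~(\ref{Persist}) to this round and all later ones, we find that $S(u)\neq S(v)$ at the end.
Thus every vertex lies in at most one pair of $\mathcal{P}$ with equal palettes.
$\blacksquare$
\end{pf}

The remaining disjoint pairs will be treated by identifying vertices, as Hatami~\cite{Hatami} did for adjacent vertices of small degree.

\begin{observation}\label{IdentifyObs}
Let $J$ have maximum degree at most $D$, and let $\mathcal{Q}$ be a set of disjoint pairs $\{u,v\}$
with $d_J(u),d_J(v)\geq2$ and $d_J(u)+d_J(v)\leq D$.
Then $J$ has a proper edge colouring with $D+5$ colours in which $S(u)\neq S(v)$ for all $\{u,v\}\in\mathcal{Q}$.
\end{observation}
\begin{pf}
Give one colour to all edges joining the two vertices of a pair, delete these edges, and identify the vertices of each pair.
The resulting multigraph has maximum degree at most $D$ and multiplicity at most $4$, so $D+4$ further colours suffice for it.
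For $\{u,v\}\in\mathcal{Q}$, the colour of any edge at $u$ other than $uv$ is missing at $v$.
$\blacksquare$
\end{pf}

We shall also need the standard fact that, for $\gamma\in[0,1]$, every graph $J$ has a spanning subgraph $J'$ with
\begin{equation}\label{Split}
|d_{J'}(v)-\gamma d_J(v)|<2\quad\mbox{ for all }v .
\end{equation}
To see it, orient $J$ arbitrarily and split each vertex into one copy for its outgoing edges and one for its incoming edges.
The graph obtained is bipartite. By the integrality of flows, the constant weight $\gamma$ on its edges
can be rounded to $0$ and $1$ so that each weighted degree changes by less than $1$.

\medskip
We now decompose $G$ into spanning subgraphs $G_0,G_1,G_2,G_3$, to be coloured with disjoint sets of colours.
Vertices with different palettes in one of them will thus have different palettes in $G$.

Let every vertex of degree greater than $\Delta/2$ select two distinct neighbours, so that no vertex is selected more than four times.
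This is possible by the integrality of flows, since sending $2/d(v)$ from each such vertex $v$ to each of its neighbours loads no vertex by more than $4$.
The corresponding edges form $G_0$.
Its maximum degree is at most $6$, and every vertex with $d(v)>\Delta/2$ has degree at least $2$ in it.

Let $d'(v)=d(v)-d_{G_0}(v)$. Obtain $G_1$ by applying~(\ref{Split}) to $G-E(G_0)$ with $\gamma=1/L$,
and divide the remaining edges into $G_2$ and $G_3$ by applying~(\ref{Split}) with $\gamma=1/2$. Then for all $v$,
\begin{equation}\label{Degrees}
\left|d_{G_1}(v)-\frac{d'(v)}{L}\right|<2,\qquad
\left|d_{G_i}(v)-\left(1-\frac1L\right)\frac{d'(v)}{2}\right|<3\quad(i=2,3).
\end{equation}
Put $\Delta_1=\lfloor\Delta/L\rfloor+2$ and $\Delta_2=\lceil(1-1/L)\Delta/2\rceil+3$.
Then $\Delta(G_1)\leq\Delta_1$, both $\Delta(G_2)$ and $\Delta(G_3)$ are at most $\Delta_2$, and $\Delta_1+2\Delta_2\leq\Delta+10$.
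We only have to distinguish $r$-neighbours of equal degree in $G$, and these lie both in $U$ or both outside $U$.

Let $t=\tau(\Delta,\chi(G^r[U]))\leq r+1$. By~(\ref{Degrees}), every vertex of $U$ has degree at least $\Delta_1-5$ in $G_1$.
Apply Corollary~\ref{SeparationCor} to $G_1$ and the classes of an optimal colouring of $G^r[U]$, with $\Delta_1$ in place of $\Delta$ and with
$$h=5,\qquad m=t+9,\qquad q=\left\lfloor\frac{\Delta_1}{m\ln^5\Delta_1}\right\rfloor\geq\frac{\Delta}{\ln^8\Delta},\qquad z=1 .$$
This is allowed, as $2^{-m}q^{t+1}\geq\binom{\Delta+t}{t}$ for large $\Delta$.
Thus $\Delta_1+t+11$ colours on $G_1$ distinguish all $r$-neighbours in $U$.

Let $\mathcal{P}$ be the set of pairs of $r$-neighbours of equal degree outside $U$.
For $v\notin U$ we have $L\leq d(v)<\Delta-L$, so by~(\ref{Degrees}) the degrees of $v$ in $G_2$ and in $G_3$ lie in $[L/3,\,\Delta_2-L/3]$.
Colour $G_2$ with $\Delta_2+1$ colours by Lemma~\ref{SwapLemma}.
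The pairs of $\mathcal{P}$ which have equal palettes in $G_2$ are disjoint.
Those with degree greater than $\Delta/2$ in $G$ are distinguished by $17$ colours on $G_0$, by Observation~\ref{IdentifyObs} with $D=12$.
Every other such pair $\{u,v\}$ satisfies $d_{G_3}(u)+d_{G_3}(v)\leq\Delta_2+3$ by~(\ref{Degrees}).
So Observation~\ref{IdentifyObs} distinguishes these pairs with $\Delta_2+8$ colours on $G_3$.

All $r$-neighbours are now distinguished, and the number of colours used is at most
$$17+(\Delta_1+t+11)+(\Delta_2+1)+(\Delta_2+8)\leq\Delta+t+47 .$$
The proof of Theorem~\ref{IrregularTh} is complete.
$\blacksquare$

\section{Comments}

Theorem~\ref{MainTh} turns estimates of distant chromatic numbers into values of the index.
For example, for fixed $r$ the hypercube $Q_n$ satisfies $\chi(Q_n^r)=\Theta(n^{\lfloor r/2\rfloor})$.
The lower bound comes from a ball of radius $\lfloor r/2\rfloor$, and the upper bound from the cosets of BCH codes~\cite{MacS}.
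Hence, for large $n$,
$$\chi'_{a,r}(Q_n)=n+\lfloor r/2\rfloor+O(1),$$
with an absolute constant in the error term. This excess over the degree is half of what a bound in terms of $\Delta$ and $r$ alone can give.
Indeed, Alon and Mohar~\cite{AM} found graphs of arbitrarily large girth with $\chi(G^r)=\Omega(\Delta^r/\ln\Delta)$.
They can be embedded in $\Delta$-regular graphs of the same girth, and for these $\chi'_{a,r}(G)=\Delta+r+O(1)$.
Yet when the girth is large, any set of pairwise $r$-neighbours has only $O(\Delta^{\lfloor r/2\rfloor})$ elements.
So the chromatic number of $G^r$ cannot be replaced by its clique number in Theorem~\ref{MainTh}.

The constant $6$ cannot be replaced by $0$.
For odd $\Delta\geq3$ the graph $K_{\Delta+1}$ has $\tau=1$, but each colour is missing at an even number of its vertices, so $\Delta+2$ colours are needed.
We do not know whether $6$ can be replaced by $1$ for all $r$.
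In particular, for $r=1$ Theorem~\ref{MainTh} gives $\Delta+7$, and we do not prove the conjecture of Zhang, Liu and Wang.

Theorem~\ref{IrregularTh} gives the bound of Conjecture~\ref{ConjP}, in the form $\Delta+r+51$ for large $\Delta$,
under the assumption $\delta\geq\ln^2\Delta$. It says nothing about graphs of smaller minimum degree.
It may also be far from the natural lower bound when many vertices have degree slightly below $\Delta$,
because we make no use of the additional colours missing at such vertices.
Let $V_d$ be the set of vertices of degree $d$, and let $k$ be the least integer such that
$\binom{k}{d}\geq\chi(G^r[V_d])$ for all $d$. Clearly $\chi'_{a,r}(G)\geq k$.
We ask whether $\chi'_{a,r}(G)\leq k+C$, with an absolute constant $C$, for all graphs whose minimum degree is large in terms of $r$.

\end{document}
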